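\documentclass[prl,aps,onecolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\mn}{\mathrm{min}}

\begin{document}

\title{Anomalous correlators in random waves: validity and sharp error of the Wick closure beyond the nonlinear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider one-dimensional random waves whose quartic Hamiltonian, of strength $\epsilon$, is not phase invariant. Using a formal Wick closure, Villois \emph{et al.} predicted that anomalous correlators appear at times of order $1/\epsilon$. For Gaussian data in a large box, we prove their closure equations and their linear two-frequency model up to times $\epsilon^{-3/2+\eta}$, for any $\eta>0$. The error of the closure is $O(\epsilon^2t+\epsilon^3t^2)$ up to logarithms. For Schr\"odinger dispersion we compute the leading error and show that both terms are attained. Collisions of type $3\leftrightarrow1$ change the total wave action, and this shifts the phase of the anomalous correlator by a multiple of $\epsilon^3t^2$.
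\end{abstract}

\maketitle

{\it Introduction.}
Wave Turbulence theory describes weakly interacting waves through their spectrum $n_k=\langle|a_k|^2\rangle$, which evolves on the kinetic time $\epsilon^{-2}$. For the Nonlinear Schr\"odinger (NLS) equation in three or more dimensions this is a theorem \cite{DH1,DH2}. A homogeneous field also admits the anomalous correlator $m_k=\langle a_ka_{-k}\rangle$, which is familiar from parametrically excited waves \cite{Lvov} and has been measured in simulations of the $\beta$-FPUT chain \cite{ZOL}.

Villois, Dematteis, Lvov, Onorato and Shatah \cite{V} traced its origin to the loss of phase symmetry. They proved that $m_k$ stays zero when the dynamics and the data are phase invariant. For an NLS-type model without this symmetry, they postulated a Wick rule and obtained closed equations in which $m_k$ grows on the time $1/\epsilon$. They also proposed a linear model that accounts for negative frequencies. Both descriptions agree with their simulations, but neither comes with an error estimate.

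Rigorous work on one-dimensional four-wave systems stops before the kinetic time. In the present units, and up to small powers, Vassilev reached $\epsilon^{-5/4}$ for the MMT model \cite{Vas}. Deng, Ionescu and Pusateri reached $\epsilon^{-4/3}$ for gravity waves and pointed out diagrams that diverge at later times \cite{DIP}. The exponent $4/3$ was then obtained for the full $\beta$-FPUT chain \cite{VW} and for a quasilinear MMT model \cite{Lu}. In \cite{VW} the anomalous correlator is shown to be negligible. It also vanishes in the limit studied in \cite{SST}, where trivial resonances drive the correlations between two Klein--Gordon fields.

In this Letter we prove both descriptions of \cite{V}, with anomalous correlators of order one, up to times $\epsilon^{-3/2+\eta}$. We then identify the first effect that the closure misses. Its size is $\epsilon^3t^2$, so the exponent $3/2$ has a dynamical origin.

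{\it Definition of the model.}
On a periodic box of length $L$, the Hamiltonian of \cite{V} and its equation of motion are
\begin{align}
H&=\int\Big(\big||\partial_x|^{\alpha/2}u\big|^2+\epsilon P\Big)dx,\qquad
P=\frac\nu2|u|^4+\mu\,(u^3u^*+uu^{*3}),\nonumber\\
i\partial_tu&=|\partial_x|^\alpha u+\epsilon\big[\nu|u|^2u+\mu\,(u^3+3uu^{*2})\big].\label{pde}
\end{align}
We write $u=L^{-1/2}\sum_ka_ke^{ikx}$, with $k\in\frac{2\pi}L\mathbb Z$, and $\omega_k=|k|^\alpha$. We assume the stability condition $0<3\mu<\nu$ of \cite{V}, and
\begin{equation}\label{alpha}
0<\alpha<1,\qquad\text{or}\qquad1<\alpha\le2\ \text{ and }\ (3\mu/\nu)^2<2(\alpha-1)/\alpha .
\end{equation}
For $\alpha=1/2$ and $\alpha=2$, the two values singled out in \cite{V}, this adds no restriction.

The initial data are $a_k(0)=\sqrt{\bar n_k}\,g_k$, where the $g_k$ are independent standard complex Gaussians. The profile $\bar n\ge0$ is a fixed, nonzero, even $C^1$ function on $\mathbb R$ that decays exponentially together with its derivative. We set $A=L^{-1}\sum_k\bar n_k$.

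{\it Theoretical developments.}
The closure of \cite{V} is the system
\begin{equation}\label{closure}
\begin{aligned}
\dot n_k&=2\Im[\rho\,m_k^*],& i\dot m_k&=2\tilde\omega_km_k+\rho\,(n_k+n_{-k}),\\
\tilde\omega_k&=\omega_k+\frac\epsilon L\sum_l(2\nu n_l+6\mu\Re m_l),\qquad&\rho&=\frac\epsilon L\sum_l(6\mu n_l+\nu m_l).
\end{aligned}
\end{equation}
Let $n^{\cl},m^{\cl}$ be its solution with $n_k(0)=\bar n_k$ and $m_k(0)=0$. The minimal model of \cite{V} is
\begin{equation}\label{minimal}
i\dot a_k=\bar\omega_ka_k+\bar\rho\,a_{-k}^*,\qquad
\bar\omega_k=\omega_k+2\epsilon\nu A,\qquad\bar\rho=6\epsilon\mu A .
\end{equation}
Let $a^{\mn}$ be its solution with the same random data as Eq.~\eqref{pde}.

{\bf Theorem 1.} {\it Fix $p\ge1$, $0<\eta<1/2$ and $D\ge20$. Let $\epsilon$ be small enough, $\epsilon^{-1}\le L\le\epsilon^{-p}$, and $T_*=\min(L,\epsilon^{-3/2+\eta})$. On an event of probability at least $1-\epsilon^D$, Eq.~\eqref{pde} has a unique smooth solution on $[0,T_*]$. With averages restricted to this event, for all $k$ and $1\le t\le T_*$,
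\begin{equation}\label{main}
|n_k-n_k^{\cl}|+|m_k-m_k^{\cl}|+\big\langle|a_k-a_k^{\mn}|^2\big\rangle
\le C|\log\epsilon|^C\,(\epsilon^2t+\epsilon^3t^2).
\end{equation}
The constant $C$ does not depend on $\epsilon$, $L$, $k$ or $t$.}

The right side tends to zero uniformly for $t\le T_*$. The scaling $\epsilon=L^{-0.6}$ used in \cite{V} is covered, with $T_*=\epsilon^{-3/2+\eta}$.

The proof is in Appendices A--D. It uses the framework of Deng and Hani \cite{DH1,DH2}: a tree expansion, cancellations between twisted diagrams, and a parametrix for the linearized equation. Cutting diagrams at small momentum transfers, and counting pairs and triples of waves, also appear in \cite{DH2,Vas,DIP}. The further ingredient here is a cancellation on loops of arbitrary length. Combined with cutoffs that depend on the size of subtrees, it bounds the terms of order $\ell$ by $(\epsilon t^{2/3})^\ell$.

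{\it Negative frequencies and anomalous correlators.}
We use the normal variables of \cite{V}, normalized so that the transformation is canonical:
\begin{equation}\label{bog}
a_k=\frac{z_k-c_kz_{-k}^*}{\sqrt{1-c_k^2}},\qquad
c_k=\frac{\bar\rho}{\lambda_k+\bar\omega_k},\qquad
\lambda_k=\sqrt{\bar\omega_k^2-\bar\rho^2}.
\end{equation}
Equation \eqref{minimal} gives $z_k(t)=e^{-i\lambda_kt}z_k(0)$. By Theorem 1, each mode of the nonlinear field therefore has, up to a vanishing mean-square error, two frequencies $\pm\lambda_k$ with amplitudes in the ratio $1:c_k$. The Cauchy--Schwarz inequality then gives, uniformly in $k$ and $1\le t\le T_*$,
\begin{equation}\label{explicit}
\begin{aligned}
m_k(t)&=-\bar n_k\frac{\bar\rho}{\lambda_k}\Big[\frac{\bar\omega_k}{\lambda_k}(1-\cos2\lambda_kt)+i\sin2\lambda_kt\Big]+o(1),\\
n_k(t)&=\bar n_k\Big[1+\frac{2\bar\rho^2}{\lambda_k^2}\sin^2\lambda_kt\Big]+o(1).
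\end{aligned}
\end{equation}
If $\bar n_0>0$, anomalous correlations of order one thus appear at times of order $1/\epsilon$, and no earlier. They occupy the band $|k|^\alpha=O(\epsilon)$. At $k=0$ the real part oscillates around $-3\mu\nu\bar n_0/(\nu^2-9\mu^2)$.

The proof of Theorem 1 uses the initial covariance only through Eq.~\eqref{G} below, so it also applies to the data $z_k(0)=\sqrt{\bar n_k}\,g_k$. For these data $\langle z_kz_{-k}\rangle=o(1)$ up to time $T_*$.

{\it The leading error of the closure.}
Let $\alpha=2$, so that $3\leftrightarrow1$ resonances exist. Write $k_4=k_1+k_2+k_3$, $\bar n_i=\bar n_{k_i}$ and $f_i=f(k_i)$, and define
\begin{equation}\label{J}
\begin{aligned}
J[f]&=\frac{3\mu^2}{2\pi^2}\int(f_1+f_2+f_3-f_4)\,F\,\delta(k_4^2-k_1^2-k_2^2-k_3^2)\,dk_1dk_2dk_3,\\
F&=\bar n_4(\bar n_1\bar n_2+\bar n_1\bar n_3+\bar n_2\bar n_3)-\bar n_1\bar n_2\bar n_3 .
\end{aligned}
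\end{equation}
This is the weak form of the $3\leftrightarrow1$ collision integral.

{\bf Theorem 2.} {\it In the setting of Theorem 1, let $\alpha=2$ and $\epsilon^{-\eta}\le t\le\epsilon^\eta\min(L,\epsilon^{-3/2})$. For every even, bounded, Lipschitz function $f$, as $\epsilon\to0$,
\begin{equation}\label{kin}
\frac1L\sum_kf(k)\,(n_k-n_k^{\cl})=\epsilon^2t\,\big(J[f]+o(1)\big).
\end{equation}
If also $t\ge\epsilon^{-1-\eta}$, then, with $\gamma_k=(2\nu\bar\omega_k-6\mu\bar\rho)/\lambda_k$,
\begin{equation}\label{sharp}
m_k-m_k^{\cl}=-i\,\epsilon^3t^2J[1]\,\gamma_k\,\bar n_k\frac{\bar\rho}{\lambda_k}
\Big[\cos2\lambda_kt-i\frac{\bar\omega_k}{\lambda_k}\sin2\lambda_kt\Big]+o(\epsilon^3t^2).
\end{equation}
The errors are uniform in $L$, $t$ and $k$.}

The proof is in Appendix E, and the mechanism is simple. Collisions change the wave action per unit length by $\epsilon^2tJ[1]$. Since $\partial\lambda_k/\partial A=\epsilon\gamma_k$, the phase $2\lambda_kt$ in Eq.~\eqref{explicit} gains $\gamma_kJ[1]\epsilon^3t^2$. The bracket in Eq.~\eqref{sharp} has modulus at least one, so
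\begin{equation}
|m_0-m_0^{\cl}|\ge\big(6\mu\bar n_0|J[1]|-o(1)\big)\,\epsilon^3t^2 .
\end{equation}

For the spectra $\bar n_k=\bar n_0e^{-\beta k^2}$ used in \cite{V}, $J[1]$ is positive. Indeed, let $r^2=k_1^2+k_2^2+k_3^2$. By homogeneity, the measure in Eq.~\eqref{J} is $dr$ times a positive measure on directions. On the resonant cone $F\ge\bar n_0^3(3e^{-2\beta r^2}-e^{-\beta r^2})$, and the integral of this function in $r$ is positive because $3/\sqrt2>1$. Both terms in the bound \eqref{main} are therefore optimal up to logarithms.

{\it Conclusions.}
The spontaneous growth of anomalous correlators, and the negative-frequency branch that accompanies it, are properties of the nonlinear equation \eqref{pde} well beyond the time $1/\epsilon$. Reference \cite{V} raised the question of whether these correlations invalidate the kinetic description. For $\alpha=2$, Eq.~\eqref{kin} shows that the usual collision integral gives the first correction to the spectrum once the mean-field motion is subtracted. Collisions act on the anomalous correlator sooner than on the spectrum, through the parameter $\epsilon^3t^2$. Our results concern Gaussian amplitudes and do not reach times of order $\epsilon^{-3/2}$, at which this parameter ceases to be small.

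\appendix
\section{Appendix A: Normal variables and counting estimates}

Throughout the appendices $1\le T\le T_*$, times lie in $[0,T]$, and
\[
\zeta=T^{-1/3},\qquad\theta=\epsilon T\zeta\le\epsilon^{2\eta/3},\qquad R=|\log\epsilon|^2,\qquad d_k=\frac\epsilon{\epsilon+|k|^\alpha}.
\]
We write $X\lesssim Y$ for $|X|\le C|\log\epsilon|^CY$, where $C$ may depend on the order of the expansion. In error terms, $\tilde O(Y)$ has the same meaning. We set $\|X\|_1=L^{-1}\sum_k|X_k|$. Since $\alpha\le2$,
\begin{equation}\label{layer}
\frac1L\sum_{|k|\le CR}d_k\lesssim\epsilon^{1/2}+L^{-1}\lesssim\zeta .
\end{equation}

Let $U=(u,u^*)$ and let $e_\pm$ be the standard basis of $\mathbb C^2$. Write $P=W(U,U,U,U)/24$, with $W$ symmetric and quadrilinear. Its nonzero components are $W_{++--}=2\nu$ and $W_{+++-}=W_{+---}=6\mu$. For a label $j=(k,\sigma)$, with $\sigma=\pm$, put
\[
-j=(-k,-\sigma),\qquad\lambda_j=\sigma\lambda_k,\qquad e_j=e_k^\sigma=\frac{e_\sigma-c_ke_{-\sigma}}{\sqrt{1-c_k^2}}.
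\]
Because $3\mu<\nu$, $\lambda_k$ is comparable to $\epsilon+|k|^\alpha$, and $e_j=e_\sigma+O(d_k)$.

Define $b_j$ by $(a_k,a_{-k}^*)=\sum_\sigma e_j\,e^{-i\lambda_jt}b_j$, so that $b_j^*=b_{-j}$. Equation \eqref{pde} becomes
\begin{equation}\label{b}
\dot b_j=-\frac{i\sigma\epsilon}{6L}\sum_{k_1+k_2+k_3=k}W(e_{-j},e_{j_1},e_{j_2},e_{j_3})\,e^{i\Omega t}\,b_{j_1}b_{j_2}b_{j_3}
+\frac{i\sigma\epsilon}2\sum_{k_3=k}W(e_{-j},e_{j_3},\Gamma_0)\,e^{i(\lambda_j-\lambda_{j_3})t}\,b_{j_3}.
\end{equation}
Here the sums include the signs, $\Omega=\lambda_j-\lambda_{j_1}-\lambda_{j_2}-\lambda_{j_3}$, and the tensor $\Gamma_0=A(e_+\otimes e_-+e_-\otimes e_+)$ fills two slots of $W$. The last term subtracts what was already included in Eq.~\eqref{minimal}. At time zero $\langle b_jb_{j'}\rangle=\delta_{k,-k'}G_k^{\sigma\sigma'}$, with $G_k^{\pm\mp}=\bar n_k\bar\omega_k/\lambda_k$ and $G_k^{\pm\pm}=\bar n_k\bar\rho/\lambda_k$. In particular,
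\begin{equation}\label{G}
G_k^{\sigma\sigma'}=\bar n_k\big(\delta_{\sigma,-\sigma'}+O(d_k)\big).
\end{equation}

For $k\ne0$, direct differentiation gives
\[
\lambda_k'=\frac{\bar\omega_k}{\lambda_k}\omega_k',\qquad
\lambda_k''=\alpha|k|^{\alpha-2}\frac{\bar\omega_k}{\lambda_k}\Big[\alpha-1-\frac{\alpha\bar\rho^2\omega_k}{\bar\omega_k\lambda_k^2}\Big].
\]
Since $\bar\omega_k\ge2\epsilon\nu A$ and $\lambda_k^2\ge4\epsilon\nu A\omega_k$, the last fraction lies between $0$ and $\frac\alpha2(3\mu/\nu)^2$. By Eq.~\eqref{alpha}, $\lambda''$ has the sign of $\alpha-1$ and $|\lambda_k''|\ge c|k|^{\alpha-2}$. For $\alpha>1$, $\lambda'$ is continuous at zero. For $\alpha<1$, it has the sign of $k$ and $|\lambda'_k|\ge\alpha|k|^{\alpha-1}$. In both cases
\begin{equation}\label{convex}
|\lambda'_k-\lambda'_l|\gtrsim\min(1,|k-l|)\qquad\text{for }k,l\ne0,\ |k|\le CR .
\end{equation}

{\bf Lemma 1.} {\it Fix the signs and an interval $I$ of length $O(1/T)$. Let each momentum below range over an interval of length $O(R)$, and let all but at most one of them be $O(R)$.

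(a) For fixed $k_1+k_2=q$, the number of pairs with $\lambda_{j_1}+\lambda_{j_2}\in I$ is $\lesssim LT^{-1/2}$ if $\sigma_1=\sigma_2$, and $\lesssim L/(T\min(1,|q|))$ if $\sigma_1=-\sigma_2$.

(b) For fixed $k_1+k_2+k_3$, the number of triples with $\lambda_{j_1}+\lambda_{j_2}+\lambda_{j_3}\in I$ is $\lesssim L^2/T$.}

{\it Proof.} (a) By Eq.~\eqref{convex}, the derivative in $k_1$ has modulus $\gtrsim\min(1,|k_1-k_2|)$ for equal signs, and $\gtrsim\min(1,|q|)$ for opposite signs. Its sign can change only at $k_1=0,q/2,q$. The admissible set therefore consists of at most four intervals, of length $\lesssim T^{-1/2}$ in the first case and $\lesssim1/(T\min(1,|q|))$ in the second. The lattice count follows because $L\ge T$.

(b) If two signs differ, call them $\sigma_1,\sigma_2$ and put $y=k_1+k_2$. If all signs agree, number the momenta so that $|k_1-k_2|$ is the largest difference, and put $y=k_3-(k_1+k_2+k_3)/3$. Then $|k_1-k_2|\ge|y|$. In either case, for fixed $k_3$ there are $\lesssim L\min\{1,1/(T\min(1,|y|))\}$ values of $k_1$. Summing over $k_3$ proves the claim. $\square$

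\section{Appendix B: Estimate of the iterates}

Let $b^{(0)}=b(0)$, and let $b^{(\ell)}$ be the term of order $\ell$ in the iteration of Eq.~\eqref{b}. Each of the two terms on the right of that equation counts as one order, and $\lambda_j,e_j$ are not expanded. Averages of iterates are taken over the whole probability space. Let $C_k^{(\ell)}$ be the matrix with entries $\sum_{\ell'+\ell''=\ell}\langle b^{(\ell')}_{(k,\sigma)}b^{(\ell'')}_{(-k,\sigma')}\rangle$.

{\bf Proposition.} {\it For $t\le T$ and $\ell=\ell'+\ell''\ge1$,
\begin{equation}\label{iter}
\big\langle b_j^{(\ell')}(t)\,b_{j'}^{(\ell'')}(t)\big\rangle\lesssim\theta^\ell,\qquad\|C^{(\ell)}(t)\|_1\lesssim\zeta\theta^\ell .
\end{equation}}

{\it Step 1: diagrams.}
When the cubic term acts on iterates of orders $\ell_1,\ell_2,\ell_3$, let $\chi_{ab}$ be the indicator of
\[
|k_a+k_b|\le(\ell_a+\ell_b+1)\,\zeta^2 .
\]
By symmetry we may insert the factor $(1-\chi_{12}-\chi_{13}-\chi_{23})+3\chi_{12}$. We call a vertex \emph{hard} if it carries the first term and \emph{soft} if it carries the second. Children $1,2$ of a soft vertex are its \emph{soft pair}. At a hard vertex with nonzero weight,
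\begin{equation}\label{hard}
\text{either all three }|k_a+k_b|\text{ exceed }\zeta^2,\quad\text{or at least two }\chi_{ab}\text{ equal }1 .
\end{equation}

By Wick's theorem for the initial data, each average in Eq.~\eqref{iter} is a finite sum of diagrams. A diagram consists of two ternary trees with $\ell$ vertices in total and a pairing of their leaves. We include in its definition the vertex types, all signs, and a total order of the vertex times in which each child is earlier than its parent. A pairing is an edge of weight $G$. The four half-edges of a vertex $v$ carry the labels $-j,j_1,j_2,j_3$. Their momenta sum to zero and their frequencies sum to $-\Omega_v$.

We merge the linear term of Eq.~\eqref{b} with the soft vertex whose soft pair consists of two leaves paired with each other. The weight of this self-loop, of momentum $l$, becomes
\begin{equation}\label{loop}
G_l^{\sigma\sigma'}e_l^\sigma\otimes e_l^{\sigma'}-\delta_{\sigma,-\sigma'}\,\bar n_l\,e_\sigma\otimes e_{\sigma'}=O(d_l\bar n_l).
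\end{equation}
Pairings with momentum larger than $R$ contribute less than any power of $\epsilon$, also after summation over $k$. We set their weight to zero, so that all momenta are $O(R)$.

{\it Step 2: blocks.}
Split each soft vertex into two nodes of degree two. Its \emph{output} holds the soft pair, and its \emph{input} holds the third child and the parent half-edge. They exchange the momentum $q=k_1+k_2=O(\zeta^2)$. Join the two roots at one more node of degree two, which counts as an output with $q=0$ and time $t$.

Call the connected components of the resulting graph \emph{blocks}. A block with $h$ hard vertices has $h+1$ independent cycles. Ascending along tree edges from a hard vertex or an input, one stays in the same block until one meets an output. Thus every block has an output.

A block with exactly one output and no hard vertex will be called a \emph{ring}. It consists of two chains of inputs that descend from the output and end in two paired leaves.

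{\it Step 3: cancellation on rings.}
For the first bound in Eq.~\eqref{iter} we apply this step to all rings that do not contain the root. For the second we apply it to all rings.

A ring without inputs has the weight \eqref{loop}. Otherwise let $w$ be its earliest input. It is at the bottom of one chain, with half-edges $-j$ and $j_3$, and $j_3$ labels a leaf. We distinguish three cases.
\begin{enumerate}
\item[(i)] The two paired leaves have equal signs. Their weight is then $O(d_{k_3})$.
\item[(ii)] They have opposite signs, and $\sigma_3=-\sigma$. The two half-edges of $w$ then have equal signs.
\item[(iii)] They have opposite signs, and $\sigma_3=\sigma$. The other leaf has label $-j_3$.
\end{enumerate}
In case (iii), remove $w$ from its chain and leave a leaf labeled $j$. Attach $w$, together with the two subtrees of its soft pair, at the bottom of the other chain. There it has label $-j_3$, and its third child is a leaf labeled $-j$, paired with the leaf $j$.

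The time order remains admissible because $w$ is the earliest input. The four half-edge labels at each vertex are unchanged, and so are all factors $W$ and all $\Omega_v$. The cutoffs are unchanged too. Indeed, those of the inputs do not involve the order of the third child, and those at or above the output involve the two chains only through their total order. The only changes are that the prefactor $\sigma$ at $w$ is reversed and $G_{k_3}^{+-}$ is replaced by $G_k^{+-}$.

This move is an involution, and the moves on different rings commute. It preserves $\ell'$ and $\ell''$ unless the ring contains the root, in which case it preserves their sum. We add the diagrams in each orbit before taking absolute values. Each ring of type (iii) then carries the factor
\begin{equation}\label{cancel}
G_{k_3}^{+-}-G_k^{+-}\lesssim\zeta^2+d_k+d_{k_3}.
\end{equation}

{\it Step 4: time integrals.}
Number the vertices by decreasing time and put $E_i=\Omega_1+\dots+\Omega_i$. As in \cite{LS}, write the integral over the time simplex as a convolution of $\ell+1$ exponentials and invert its Laplace transform on the line of real part $1/T$. This bounds the integral by
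\[
CT^\ell\int\frac{d\xi}{1+|\xi|}\prod_{i=1}^\ell\frac1{1+|\xi+TE_i|}.
\]
Group the momentum assignments by the integer parts of the $TE_i$. There are at most $\epsilon^{-C}$ assignments, so each integer part takes at most $\epsilon^{-C}$ values. The sum of the $\xi$-integral over these values is $O(|\log\epsilon|^{\ell+1})$.

A diagram, or an orbit, is therefore $\lesssim(\epsilon T)^\ell$ times the largest weighted count of assignments in which every $\Omega_v$ lies in a prescribed interval of length $2/T$. In this count each independent momentum comes with a factor $1/L$.

{\it Step 5: counting in one block.}
Fix all exchanged momenta $q$. We prove two claims for a block with $h$ hard vertices.
\begin{enumerate}
\item[(A)] If the momentum of one edge is fixed, the count is $\lesssim\zeta^h$.
\item[(B)] If the block has exactly one output, the count over all $h+1$ momenta is $\lesssim\zeta^{h+1}$.
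\end{enumerate}

For (A), delete the fixed edge. All degrees were even, so the block stays connected and has $h$ cycles. Now remove its nodes one at a time, always choosing a node with at least one known momentum. Group the unknown half-edges of that node according to the component of the remaining graph to which they lead. The two ends of a self-loop form one group. Momentum conservation determines the total momentum of each group. A group of size $g$ accounts for $g-1$ independent momenta, and its removal destroys $g-1$ cycles.

At most one group has size larger than one, and only at a hard vertex. If its size is three, Lemma 1(b) gives a factor $\zeta^3\le\zeta^2$. If its size is two, we use Eq.~\eqref{hard}. In the first alternative, Lemma 1(a) gives $T^{-1/2}+(T\zeta^2)^{-1}\lesssim\zeta$. In the second, the free momentum is within $O(\zeta^2)$ of a known value. Each independent momentum thus gains at least $\zeta$, which proves (A).

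For (B), suppose first that $h\ge1$. Remove any hard vertex $v$ first. By parity, its half-edges form one group of four or two groups of two. In the first case, sum one momentum freely and apply Lemma 1(b) to the others. This gives $\zeta^3$ for three independent momenta.

In the second case, one of the two sides does not contain the output. Every hard vertex and input of the block ascends to that output. Hence this side is attached to $v$ through two children $a,b$, and it lies in their subtrees. Conservation gives $|k_a+k_b|\le\sum_w|q_w|$, where $w$ runs over the inputs on this side. None of these inputs lies below the soft pair of another, since it would then ascend to a second output. Consequently
\[
\sum_w\big(\ell_1(w)+\ell_2(w)+1\big)\le\ell_a+\ell_b ,
\]
and $\chi_{ab}=1$. By Eq.~\eqref{hard}, a second indicator equals one. This confines the sum or difference of the two independent momenta at $v$ to an interval of length $O(\zeta^2)$, and gives the factor $\zeta^2$. In both cases we continue as in (A).

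If $h=0$, the block is a ring. Without inputs, and in cases (i) and (iii), the factor $\zeta$ follows from Eqs.~\eqref{layer}, \eqref{loop} and \eqref{cancel}. In case (ii), Lemma 1(a) applied to $\Omega_w$ gives $T^{-1/2}\le\zeta$, provided that the momenta of the soft pair of $w$ are already fixed. To ensure this, choose the momenta of the rings of type (ii) last, in increasing order of their output times. The soft pair of $w$ lies in another block, and if that block is a ring of type (ii), its output is earlier. This proves (B).

{\it Step 6: the total.}
Let there be $\ell_s$ soft and $\ell_h$ hard vertices. Among the blocks that do not contain the root, let $B_1$ have one output and $B_2$ have more. Then $\ell_s\ge B_1+2B_2$.

Conservation in each block leaves $\ell_s-B_1-B_2$ independent momenta $q$, and each gives a factor $\zeta^2$. Apply (A) to the root block, where $k$ is fixed. Apply (A) to the $B_2$ blocks, after summing one momentum freely, and (B) to the $B_1$ blocks. The total power of $\zeta$ is
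\[
2(\ell_s-B_1-B_2)+\ell_h+B_1\ge\ell_s+\ell_h=\ell .
\]
This proves the first bound in Eq.~\eqref{iter}.

For the second bound we also sum over $k$. If the root is the only output of its block, (B) gives one more factor $\zeta$. Otherwise $\ell_s\ge B_1+2B_2+1$, which gives the same gain. $\square$

\section{Appendix C: Construction of the solution}

In this appendix $T=T_*$. Write Eq.~\eqref{b} as $\dot b=\mathcal N(b)$, and let $\tilde b=\sum_{\ell\le N}b^{(\ell)}$, with $N$ to be chosen. Split the derivative of $\mathcal N$ at $\tilde b$ by orders, $\mathcal A=\sum_{i\ge1}\mathcal A^{(i)}$. For $\ell\le N$ define
\[
S^{(0)}=\mathrm{Id},\qquad S^{(\ell)}(t,s)=\sum_{i=1}^\ell\int_s^t\mathcal A^{(i)}(t')\,S^{(\ell-i)}(t',s)\,dt' .
\]
The entry $S_{jj'}^{(\ell)}$ is the sum over all trees of order $\ell$ with one marked leaf. This leaf has label $j'$ and value one, and its parent is later than $s$.

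We claim that $\langle|S_{jj'}^{(\ell)}(t,s)|^2\rangle\lesssim\theta^{2\ell}$, uniformly in $j,j'$. Join the marked leaves of the two trees by an edge of weight at most one and repeat Appendix B. Three points need attention.

First, $s$ is included in the time order. The time integral then factors into two simplex integrals, and Step 4 applies to each.

Second, the marked edge joins the two trees, so it lies on no ring away from the root. The moves of Step 3 therefore preserve the marked leaves and their parents.

Third, the momenta on the path from each root to its marked leaf are $k+O(R)$, and $k$ is unrestricted. If $k=O(R)$, nothing changes. If $|k|\ge CR$ with $C$ large, no edge of these paths can belong to a soft pair, so the paths form a cycle in the root block. In (A) we remove the nodes along this cycle first, starting at the root. At most one unknown momentum at each node is then large, as Lemma 1 requires. This proves the claim.

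Taking absolute values in the diagrams gives the crude bounds $\langle|b_j^{(\ell)}|^2\rangle\le C(\epsilon T)^{2\ell}e^{-c|k|}$ and $\langle|S_{jj'}^{(\ell)}|^2\rangle\le C(\epsilon T)^{2\ell}e^{-c|k-k'|}$. The rate $c$ does not depend on $\ell$, because $|k|$, respectively $|k-k'|$, is at most the sum of the moduli of the momenta of the unmarked pairings. Take the geometric mean with the bounds $\theta^{2\ell}$, giving weight $\eta/3$ to the crude ones. For some $\kappa>0$ independent of $\ell$,
\begin{equation}\label{weighted}
\langle|b_j^{(\ell)}|^2\rangle\lesssim\epsilon^{\eta\ell}e^{-8\kappa|k|},\qquad
\langle|S_{jj'}^{(\ell)}|^2\rangle\lesssim\epsilon^{\eta\ell}e^{-8\kappa|k-k'|}.
\end{equation}
Higher moments obey the corresponding bounds, since all finite $L^r$ norms of Gaussian polynomials of bounded degree are equivalent \cite{Janson}.

We use the norms $\|v\|_{(t)}=\sum_je^{\kappa(2-t/T)|k|}|v_j|$. They decrease with $t$, and the linear and trilinear parts of $\mathcal N$ are uniformly bounded in them. As an operator from $\|\cdot\|_{(s)}$ to $\|\cdot\|_{(t)}$,
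\[
\|S^{(\ell)}(t,s)\|\le\sup_{j'}\,e^{-\kappa|k'|(t-s)/T}\sum_je^{2\kappa|k-k'|}|S_{jj'}^{(\ell)}| .
\]
Bounding the twelfth power of the supremum by a sum over $j'$, we get
\[
\big\langle\|S^{(\ell)}(t,s)\|^{12}\big\rangle^{1/12}\lesssim\epsilon^{\eta\ell/2}L\Big(\frac{LT}{t-s}\Big)^{1/12}.
\]
By Markov's inequality, with probability at least $1-\epsilon^D$,
\begin{equation}\label{event}
\|b^{(\ell)}\|_{L^6_t}+\|S^{(\ell)}\|_{L^6_{t,s}}\le\epsilon^{\eta\ell/2-C_0}\qquad(\ell\le N).
\end{equation}
The exponent $C_0$, and $C_1$ below, depend only on $p$ and $D$.

On this event we look for $b=\tilde b+v$, where $v=Xf$ and
\[
X=\sum_{\ell\le N}X^{(\ell)},\qquad X^{(\ell)}f(t)=\int_0^tS^{(\ell)}(t,s)f(s)\,ds .
\]
Then $\dot v=f+\mathcal Av-\mathcal Ef$, with $\mathcal E=\sum_{\ell\le N<\ell+i}\mathcal A^{(i)}X^{(\ell)}$. Equation \eqref{b} is equivalent to
\[
f=\mathcal R+\mathcal Ef+\mathcal Q(Xf).
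\]
Here $\mathcal R=\mathcal N(\tilde b)-\partial_t\tilde b$ contains only orders above $N$, and $\mathcal Q(v)$ collects the terms quadratic and cubic in $v$. By Eq.~\eqref{event} and H\"older's inequality,
\[
\|\mathcal R\|_{L^2}+\|\mathcal E\|_{L^2\to L^2}\le\epsilon^{\eta N/2-C_1},\qquad
\|X\|_{L^2\to L^6}+\|\tilde b\|_{L^6}\le\epsilon^{-C_1}.
\]
For $N$ large, the equation for $f$ is a contraction on the ball of radius $2\epsilon^{\eta N/2-C_1}$ in $L^2_t$. Integrating $\dot v$ gives $\sup_t\|v(t)\|_{(t)}\le\epsilon^D$, again for $N$ large. The solution is analytic in $x$. It is unique by Gronwall's inequality in the space of absolutely summable Fourier series.

Let $C_k^{\sigma\sigma'}=\langle b_{(k,\sigma)}b_{(-k,\sigma')}\rangle$, restricted to the event \eqref{event}. The Cauchy--Schwarz inequality and Eq.~\eqref{weighted} control the contribution of $\tilde b$ from the complement. We conclude that
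\begin{equation}\label{series}
C_k=G_k+\sum_{\ell=1}^NC_k^{(\ell)}+O(\epsilon^9e^{-\kappa|k|}).
\end{equation}

\section{Appendix D: Proof of Theorem 1}

The iterates do not depend on $T$, so we may now choose $T$ equal to the time of observation. The correlators $n_k,m_k$ are components of the tensor
\begin{equation}\label{Gamma}
\Gamma_k=\sum_{\sigma,\sigma'}e^{-i(\sigma+\sigma')\lambda_kt}\,C_k^{\sigma\sigma'}\,e_k^\sigma\otimes e_k^{\sigma'}.
\end{equation}
Write $\mathcal PC=L^{-1}\sum_k\Gamma_k$. Equations \eqref{closure} govern the covariance of the linear system in which $W(\cdot,U,U,U)/6$ is replaced by $W(\cdot,U,\mathcal PC)/2$. In our variables they read
\begin{equation}\label{fixed}
C^{\cl}=G+\mathcal K[\mathcal PC^{\cl}-\Gamma_0]\,C^{\cl},\qquad
(\mathcal K[\Phi]C)_k=\int_0^t(V_kC_k+C_kV_k^{\mathsf T})\,ds,
\end{equation}
where $V_k^{\sigma\sigma'}=-\frac{i\sigma\epsilon}2W(e_k^{-\sigma},e_k^{\sigma'},\Phi(s))\,e^{i(\sigma-\sigma')\lambda_ks}$.

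{\bf Lemma 2.} {\it For every bounded $\Phi$, $\ \|\mathcal K[\Phi]G\|_1\lesssim\epsilon T\zeta\,\sup|\Phi|$.}

{\it Proof.} The entries $G^{\pm\pm}$ are handled by Eq.~\eqref{layer}, and the modes $|k|\le\zeta$ or $|k|>R$ by absolute values. The diagonal part of $V$ does not act on $G^{\pm\mp}$, because $V^{++}+V^{--}=0$.

What remains is bounded by $C\epsilon\sum_\pm|\hat\Phi(\pm2\lambda_k)|$, where $\hat\Phi(\tau)=\int_0^t\Phi(s)e^{i\tau s}ds$. For $\zeta\le|k|\le R$ we have $|\lambda_k'|\gtrsim\zeta$. An interval of length $1/T$ therefore contains $2\lambda_k$ for $\lesssim L\zeta^2$ of these modes. For a partition of $\mathbb R$ into such intervals $I$, the Sobolev inequality and Plancherel's theorem give
\[
\sum_I\sup_I|\hat\Phi|^2\le C\int\big(T|\hat\Phi|^2+T^{-1}|\hat\Phi'|^2\big)d\tau\le CT^2\sup|\Phi|^2 .
\]
The Cauchy--Schwarz inequality in $k$ completes the proof. $\square$

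Put $Y=C^{\cl}-G$ and $\|Y\|_*=\sup_t(\sup_k|Y_k|+\zeta^{-1}\|Y\|_1)$. We have $\mathcal PG-\Gamma_0\lesssim\zeta$ by Eqs.~\eqref{layer} and \eqref{loop}, and $\mathcal PY\lesssim\zeta\|Y\|_*$. Lemma 2 gives
\[
\|\mathcal K[\Phi](G+Y)\|_*\lesssim\epsilon T\sup|\Phi|\,(1+\|Y\|_*).
\]
Thus Eq.~\eqref{fixed} is a fixed-point equation for $Y$ whose constant, linear and quadratic terms all have norm $\lesssim\theta$. Its solution exists on $[0,T]$, and its expansion through order $\ell$ has remainder $\lesssim\theta^{\ell+1}$ in the norm $\|\cdot\|_*$.

We compare this expansion with Eq.~\eqref{series}. From now on vertices are not divided into hard and soft, and every self-loop carries the weight \eqref{loop}. The expansion of Eq.~\eqref{fixed} consists exactly of the \emph{mean-field diagrams}: those in which, at every vertex, the leaves below two of the three children are paired among themselves. Those two children are uniquely determined, since each subtree has an odd number of leaves.

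Through order two, the only other graph is the \emph{sunset}, in which two vertices are joined by three edges. Denote the sum of the sunset diagrams by $\Sigma_k$. Step 4 and Lemma 1(b) give $\Sigma_k\lesssim\epsilon^2T$. With the Proposition, we obtain
\begin{equation}\label{diff}
C_k-C_k^{\cl}=\Sigma_k+\tilde O(\theta^3),\qquad\|C-C^{\cl}-\Sigma\|_1\lesssim\zeta\theta^3=\epsilon^2T\theta .
\end{equation}
Since $\theta^3=\epsilon^3T^2$, this bounds the first two terms of Eq.~\eqref{main}.

The field $a^{\mn}$ corresponds to $b^{(0)}$. The average $\langle|b_j^{(1)}|^2\rangle$ consists of sunsets and of diagrams with two self-loops. By Eqs.~\eqref{layer} and \eqref{loop},
\[
\langle|b_j^{(1)}|^2\rangle\lesssim\epsilon^2T+(\epsilon T)^2(\epsilon^{1/2}+L^{-1})^2\lesssim\epsilon^2T+\epsilon^3T^2 .
\]
The higher iterates and the remainder $v$ have mean square $\lesssim\theta^4\le\theta^3$. This proves Theorem 1. $\square$

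\section{Appendix E: Proof of Theorem 2}

{\it The spectrum.}
Take $T=t$. In $\Sigma$, replace $e_j$ by $e_\sigma$ and $G_k^{\sigma\sigma'}$ by $\delta_{\sigma,-\sigma'}\bar n_k$. Each error term contains a factor $d_l$, where $l$ is one of the four momenta at a vertex. Apply Lemma 1(b) to the other three, and then Eq.~\eqref{layer}. The error is $\lesssim\epsilon^2T\zeta$ in the norm $\|\cdot\|_1$. The same bound holds when $e_j$ is replaced by $e_\sigma$ in the contribution of $\Sigma$ to Eq.~\eqref{Gamma}. By Eq.~\eqref{diff}, it remains to evaluate $L^{-1}\sum_kf(k)\Sigma_k^{+-}$.

Let $\Delta_t(\Omega)=|\int_0^te^{i\Omega s}ds|^2$. After these replacements, the sunset parts of $\langle|b^{(1)}|^2\rangle$ and $2\Re\langle b^{(2)}b^{(0)*}\rangle$ add up to
\[
\frac{\epsilon^2}{6L^2}\sum_{k_1+k_2+k_3=k}W_{-\sigma_1\sigma_2\sigma_3}^2\,\Delta_t(\Omega)
\big[\bar n_1\bar n_2\bar n_3-\bar n_k(\sigma_1\bar n_2\bar n_3+\sigma_2\bar n_1\bar n_3+\sigma_3\bar n_1\bar n_2)\big],
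\]
where the first index of $W$ is a minus sign. Multiply by $f(k)/L$, sum over $k$, and symmetrize in the four half-edges. The result is
\begin{equation}\label{sym}
\frac{\epsilon^2}{48L^3}\sum_{\sigma_0,\dots,\sigma_3}\ \sum_{k_0+\dots+k_3=0}W_{\sigma_0\sigma_1\sigma_2\sigma_3}^2\,\Delta_t(\Omega)
\Big(\sum_i\sigma_if_i\Big)\Big(\sum_i\sigma_i\prod_{l\ne i}\bar n_l\Big).
\end{equation}

In the $2\leftrightarrow2$ terms, the momenta are, up to sign, $k,k+q,k+q',k+q+q'$. Since $\lambda''\ge c$, we have $|\Omega|\ge c|qq'|$. Each of the last two factors in Eq.~\eqref{sym} is Lipschitz and vanishes when $q=0$ or $q'=0$. Their product is therefore $O(|\Omega|)$. Summing Lemma 1(b) over intervals of length $1/T$ shows that these terms are $\lesssim\epsilon^2$.

The eight $3\leftrightarrow1$ sign patterns give
\[
\frac{6\mu^2\epsilon^2}{L^3}\sum_{k_1,k_2,k_3}\Delta_t(\Omega)\,(f_1+f_2+f_3-f_4)\,F,\qquad
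\Omega=\lambda_{k_4}-\lambda_{k_1}-\lambda_{k_2}-\lambda_{k_3}.
\]
For momenta $O(R)$, the summand varies over a lattice cell by $\lesssim(t/L)\,t^2(1+t|\Omega|)^{-2}$. By Lemma 1(b), replacing $L^{-3}\sum$ with $(2\pi)^{-3}\int$ costs $\lesssim\epsilon^2t^2/L$, which is $o(\epsilon^2t)$.

Divide $\mathbb R^3$ into three sectors according to the largest of the $|k_a+k_b|$. Where $|k_2+k_3|$ is largest,
\[
|\partial_{k_1}\Omega|=|\lambda'_{k_4}-\lambda'_{k_1}|\ge c|k_2+k_3|\ge c'\varrho,\qquad\varrho=(k_2^2+k_3^2)^{1/2},
\]
and $\Omega$ is monotone in $k_1$. Since $\int\Delta_t\,d\Omega=2\pi t$, the $k_1$-integral divided by $t$ is at most $Ce^{-c\varrho}/\varrho$, which is integrable in $(k_2,k_3)$. Moreover $\lambda_k-k^2\to0$ in $C^1$, and $\Delta_t/(2\pi t)$ is an approximate identity. Hence the $k_1$-integral divided by $t$ converges, for almost every $(k_2,k_3)$, to the one with $\Delta_t/t$ replaced by $2\pi\delta(k_4^2-k_1^2-k_2^2-k_3^2)$. Dominated convergence proves Eq.~\eqref{kin}.

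The same evaluation holds at all times $s\in[T^{1/2},T]$, while $\Sigma(s)\lesssim\epsilon^2T^{1/2}$ at earlier times. Thus
\begin{equation}\label{drift}
\frac1L\sum_k\Sigma_k^{+-}(s)=\epsilon^2sJ[1]+o(\epsilon^2T)\qquad\text{uniformly for }s\le T .
\end{equation}

{\it The anomalous correlator.}
Now let $T=t\ge\epsilon^{-1-\eta}$. Then $\Sigma_k$ and the terms of order four or more are $o(\epsilon^3T^2)$. We must evaluate the third-order diagrams that are not mean-field diagrams.

If such a diagram has a self-loop, deleting that vertex leaves a sunset. Lemma 1(b) and Eqs.~\eqref{layer} and \eqref{loop} bound it by $\tilde O(\epsilon^3T^2\zeta)$. Without self-loops, the degrees allow only two graphs, according to whether the external legs meet different vertices or the same vertex.

In the first graph the legs meet $v_1$ and $v_3$. There are double edges $v_1v_2$ and $v_2v_3$, and a single edge $v_1v_3$. Let $q$ be the total momentum through a double edge. For $|q|>T^{-5/6}$, apply Lemma 1(b) at $v_1$ and then Lemma 1(a) at $v_3$. The count is $\lesssim T^{-1}T^{-1/6}$.

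For $|q|\le T^{-5/6}$, assume by symmetry that $v_1$ is the parent of $v_2$. The double edge $v_1v_2$ consists of a tree edge and a pairing. It is a ring with its output at $v_1$ and a single input at $v_2$. The move of Step 3 preserves the graph and $q$, so the ring gains $\zeta$ as in Step 5. The count is $\lesssim T^{-5/6}\zeta=T^{-7/6}$. Altogether the first graph contributes $\tilde O(\epsilon^3T^{11/6})$.

In the second graph both legs meet one vertex, whose other two half-edges are joined through a sunset. These diagrams sum to $\mathcal K[\mathcal P\Sigma]G$. For the entries $\Sigma^{\pm\pm}$, apply Lemma 1(a) with equal signs at the outer vertex and Lemma 1(b) inside the sunset. They contribute $\tilde O(\epsilon^3T^{3/2})$. By Eq.~\eqref{drift}, the rest of $\mathcal P\Sigma(s)$ equals
\[
\epsilon^2sJ[1]\,(e_+\otimes e_-+e_-\otimes e_+)+o(\epsilon^2T).
\]
The error term contributes $o(\epsilon^3T^2)$. In the main term, the off-diagonal entries of $V_k$ oscillate with frequency $2\lambda_k\ge c\epsilon$, and an integration by parts bounds their contribution by $O(\epsilon^2T)$. For the diagonal entries,
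\[
W(e_k^-,e_k^+,e_+,e_-)=\frac{2\nu(1+c_k^2)-12\mu c_k}{1-c_k^2}=\gamma_k .
\]
Up to $o(\epsilon^3t^2)$, we have therefore shown that
\[
(C-C^{\cl})_k^{\pm\pm}=\mp i\,\epsilon^3t^2J[1]\,\gamma_k\,G_k^{\pm\pm},\qquad(C-C^{\cl})_k^{\pm\mp}=0 .
\]
Insert this in the $e_+\otimes e_+$ component of Eq.~\eqref{Gamma}, which is $m_k$. Since
\[
\frac{e^{-2i\lambda_kt}-c_k^2e^{2i\lambda_kt}}{1-c_k^2}=\cos2\lambda_kt-i\frac{\bar\omega_k}{\lambda_k}\sin2\lambda_kt ,
\]
we obtain Eq.~\eqref{sharp}. $\square$

\end{document}
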